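\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ra}{\mathcal R}
\newcommand{\En}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\Large The waiting time of a planar random walk for a new site}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip4mm\noindent
{\it key words}: range of random walk, inter-visit time, covering, large deviations, Gaussian free field, Laplace transform, modified Bessel functions

\begin{abstract}
Let $V_k$ be the number of steps after time $k$ that simple random walk on $\Z^2$ needs to reach an unvisited site. We find the exact asymptotics of $\log P[V_k>t]$, uniformly for $k^{\de}\le t\le k^{2-\de}$. A single formula, involving the ratio $K_1/K_0$ of modified Bessel functions, describes a polynomial regime, a stretched exponential regime and the transition between them. It follows that the $q$-th moments of the first $N$ times between discoveries of new sites have average $N^{(\sqrt q-1)^2+o(1)}$. This disproves the planar case of the tail and moment laws predicted by R\'egnier, Dolgushev, Redner and B\'enichou.
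\end{abstract}

\section{Introduction}

Let $(S_k)_{k\ge0}$ be simple random walk on $\Z^2$ with $S_0=0$, and let $\Ra_k=\{S_0,\dots,S_k\}$ be its range. The waiting time for a new site after time $k$ is
$$V_k=\min\{i\ge1: S_{k+i}\notin\Ra_k\}.$$
Let $T_n=\min\{k:|\Ra_k|=n\}$, and call $\tau_n=T_{n+1}-T_n$ the $n$-th inter-visit time. Reversing the first $k$ steps gives
\begin{equation}\label{rev}
P[V_k>t]=P[\Ra_t\subset\Ra'_k],
\end{equation}
where $\Ra'$ is the range of an independent copy of the walk. Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$, and put
$$\Phi(x)=x^2+2x\,\frac{K_1(x)}{K_0(x)}\qquad(x>0),$$
where $K_0$ and $K_1$ are the modified Bessel functions of the second kind. Our results are as follows.

\begin{Thm}\label{thm1}
For each $\de\in(0,1)$, uniformly for $k^\de\le t\le k^{2-\de}$, as $k\to\infty$,
$$-\log P[V_k>t]=\frac{1+o(1)}4\;\Phi\Big(j_0\sqrt{t/k}\,\Big)\,\log^2\Big(t\wedge\frac{k^2}t\Big).$$
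\end{Thm}

\begin{Thm}\label{thm2}
For each $a\in(0,1)$ and $q\ge1$, as $N\to\infty$,
$$\frac1N\sum_{n=1}^NP[\tau_n>N^a]=N^{-a/(1-a)+o(1)},\qquad
\frac1N\sum_{n=1}^NE[\tau_n^q]=N^{(\sqrt q-1)^2+o(1)}.$$
\end{Thm}

For the lower bound on the probability in (\ref{rev}), we let one walk stay in a disc while the other covers it. For the upper bound we take a Laplace transform in $k$, that is, we kill the covering walk at a constant rate. Covering then forces a massive Gaussian free field to keep one sign on $\Ra_t$. The killing rate can be chosen so that the price of undoing the transform cancels the cost of keeping $\Ra_t$ small, and this is why no optimization remains in the formula.

\vskip2mm\noindent
{\sc Remark 1.} We have $\Phi(x)\sim2/\log(1/x)$ as $x\downarrow0$ and $\Phi(x)\sim x^2$ as $x\to\infty$. Theorem \ref{thm1} therefore gives
$$-\log P[V_k>k^a]\sim
\begin{cases}
\dfrac{a^2}{1-a}\,\log k&(0<a<1),\\[3mm]
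\frac14\Phi(j_0)\,\log^2k&(a=1),\\[2mm]
\frac14j_0^2(2-a)^2\,k^{a-1}\log^2k&(1<a<2).
\end{cases}$$
By (\ref{rev}), the middle line describes the probability that the range of one $k$-step walk contains that of another. Its constant is approximately $2.88$.

\vskip2mm\noindent
{\sc Remark 2.} Let $A(s)$ be the expected area of the Wiener sausage swept by the unit disc up to time $s$. By \cite[(2.3)]{U},
$$\Phi(\sqrt{2\la})=\frac{2\la^2}{\pi}\int_0^\infty e^{-\la s}A(s)\,ds.$$
Thus the passage between the three regimes of Remark 1 is described by the Laplace transform of this area.

\vskip2mm
The question of how long a planar walk can wait for a new site was raised by R\'ev\'esz \cite{Re}. Dembo, Peres and Rosen \cite{DPR} answered its almost sure form by proving that $\limsup_k\log V_k/\log k=1/2$. Theirs is the closest earlier result, and the mechanism behind the first line of Remark 1, namely unusually many returns to a small disc, is the one they use. Their exponent $1/2$ is the solution of $a^2/(1-a)=1$. We know of no earlier determination of the tail of $V_k$.

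The distribution of $\tau_n$ was studied by R\'egnier, Dolgushev, Redner and B\'enichou \cite{RDRB}, by scaling arguments and simulation. For the planar walk they predict that $P[\tau_n=t]$ is of order $t^{-2}$ for $t\ll\sqrt n$, that it decays like $\exp\{-c(t/\sqrt n)^{1/2}\}$ for $\sqrt n\ll t\ll n^{3/2}$, and that $E[\tau_n^q]$ is of order $n^{(q-1)/2}$ for $q>1$. Theorem \ref{thm2} concerns averages over $n$, and we do not prove its analogue for a single $n$. It nevertheless rules out all three predictions: the tail is polynomial on both sides of $\sqrt n$, with an exponent that varies continuously, and the growth exponent of the moments is not affine in $q$.

Several ingredients of the proof come from earlier work. The local time $(4/\pi)\log^2R$ needed to cover a region of diameter $R$ is that of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. Comets, Gallesco, Popov and Vachkovskaia \cite{CGPV} showed that unusually fast covering of a torus is governed by independent small boxes. Tilted walks such as those of Section 2 are used in higher dimensions in \cite{CN}. Section 3 follows the method of Donsker and Varadhan \cite{DV}; see also \cite{BBH}. The link between visited sets and the sign of the free field is due to Lupu \cite{Lu}. It was applied to cover times by Zhai \cite{Z}, and to covering by random interlacements by Li and Shi \cite{LS}. Splitting the field into a fine and a coarse part to estimate the probability of positivity is the method of Bolthausen, Deuschel and Giacomin \cite{BDG}.

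We use the following notation. The law of the walk started at $y$ is $P_y$, and $B(y,R)$ is the set of lattice points at distance less than $R$ from $y$. For $v:\Z^2\to\R$ put $\|v\|^2=\sum v(y)^2$ and
$$\En(v)=\langle v,(1-\Pi)v\rangle=\frac14\sum_{\{y,z\}}(v(y)-v(z))^2,$$
where $\Pi$ is the transition operator and the sum runs over edges. We write $\En_U$ for the sum over edges inside $U$, and $\En(v,w)$ for the associated bilinear form. Positive constants $c,C$ may depend on parameters that have been fixed. Times and box sizes are rounded to integers without comment.

The following standard facts will be used (see \cite{LL}, and \cite{DE} for (c)).
\begin{itemize}
\item[(a)] If $|y-z|\le CR$, then $P_y[z\in\Ra_{R^2}]\ge c/\log R$. If $|z|\le(1-\e)R$, the walk from $0$ hits $z$ before leaving $B(0,R)$ with probability at least $c/\log R$.
\item[(b)] The Green function $G$ of $B(z,R)$ with pole $z$ satisfies $\En(G)=G(z)=(2/\pi)\log R+O(1)$. Its increments along edges are $O(1/R)$ for $R/5\le|y-z|\le 3R/5$.
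\item[(c)] $|\Ra_n|(\log n)/n\to\pi$ in probability, and $E|\Ra_n|^2\le Cn^2/\log^2n$.
\item[(d)] If $U$ is a lattice disc or square of diameter $R$ and $\bar v$ is the mean of $v$ on $U$, then $\sum_U(v-\bar v)^2\le CR^2\En_U(v)$.
\end{itemize}

Section 2 proves the lower bound on $P[V_k>t]$. Section 3 gives two estimates on the range, which are used for the upper bound in Section 4. Theorem \ref{thm2} is deduced in Section 5.

\section{Proof of the lower bound in Theorem \ref{thm1}}

Throughout the proof of Theorem \ref{thm1} we put
\begin{equation}\label{par}
x=j_0\sqrt{t/k},\qquad r_*^2=t\wedge(k^2/t),\qquad L=\log r_*,\qquad I=\Phi(x)L^2.
\end{equation}
The assertion is that $P[V_k>t]=e^{-(1+o(1))I}$. Note that $L\asymp\log k$ and $I\ge c\log k$. It suffices to prove the assertion along sequences for which $x$ has a limit in $[0,\infty]$.

\begin{Lem}\label{lemPhi}
Let $x>0$, and define $u$ on $\R^2$ by $u(z)=1$ for $|z|\le1$ and $u(z)=K_0(x|z|)/K_0(x)$ for $|z|>1$. Then
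\begin{equation}\label{uint}
\int(|\nabla u|^2+x^2u^2)=\pi\Phi(x),\qquad\int u^2=\pi\frac{K_1(x)^2}{K_0(x)^2}.
\end{equation}
The function $u$ minimizes the first integral among functions in $H^1(\R^2)$ that are at least $1$ on the unit disc. In particular $\Phi$ is increasing, and $\Phi(\theta x)\ge\theta^2\Phi(x)$ for $0<\theta\le1$.
\end{Lem}

\begin{proof}
Outside the disc $\Delta u=x^2u$. By Green's formula and $K_0'=-K_1$, the exterior contributes $2\pi xK_1(x)/K_0(x)$ to the first integral. The second integral is evaluated as in \cite[Lemma 4.2]{U}, using that $\frac12s^2(K_0(s)^2-K_1(s)^2)$ is a primitive of $sK_0(s)^2$. Minimality follows by truncating a competitor at $1$ and applying the Dirichlet principle. The last two assertions follow from minimality.
\end{proof}

In the next lemma $D$ is either the closed unit disc or $[-1,1]^2$, and $D_R=RD\cap\Z^2$. A function is called radially decreasing if it is a non-increasing function of the norm whose unit ball is $D$.

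\begin{Lem}\label{lemcover}
Fix $\e>0$, $\theta>1$ and $C_1$, let $R\to\infty$, and put $h=(1+\e)(4/\pi)\log^2R$. Let $f=f_R:\Z^2\to[0,1]$ be finitely supported and radially decreasing, with $f=1$ on $D_{\theta R}$ and $\En(f)\le C_1$. Suppose that $n=n_R$ satisfies one of the following conditions:
\begin{itemize}
\item[\rm(i)] $h\|f\|^2=o(n)$;
\item[\rm(ii)] $f$ vanishes outside $D_{C_1R}$, and $n\ge(1+\e)h\|f\|^2$.
\end{itemize}
Then, uniformly for $|y|\le C_1R$,
$$P_y[D_R\subset\Ra_n]\ge\frac c{\log R}\exp\{-(1+o(1))h\En(f)\}.$$
\end{Lem}

\begin{proof}
Put $U=D_{\theta R}$. Let $\mathbf P$ be the law of the continuous time simple random walk $X$ with jump rate $1$. Let $\mathbf Q$ be the law of the chain on $\{f>0\}$ that jumps from $y$ to a neighbour $z$ at rate $f(z)/(4f(y))$. Both start from the uniform distribution on $U$. The second chain has reversible measure $f^2$ and conductances $f(y)f(z)/4$. Let $\sigma$ be the time at which $X$ has spent time $h|U|$ in $U$. Put $n'=(1+\e)^{-1/2}n$ and
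$$\Gamma=\{\sigma\le n',\ D_R\subset X[0,\sigma]\}.$$
We show that $\mathbf Q[\Gamma]\to1$ and then change the measure.

\vskip1mm
{\it Part 1: covering.} Under $\mathbf Q$, the chain watched only while it is in $U$ is reversible for counting measure and is stationary. Its Dirichlet form at $v$ is the least energy of an extension of $v$, and so is at least $\En_U(v)$.

Let $z\in D_R$ and let $\bar v$ be the mean of $v$ on $U$. We claim that, uniformly in $z$ and $v$,
\begin{equation}\label{res}
(v(z)-\bar v)^2\le(2/\pi+o(1))(\log R)\,\En_U(v).
\end{equation}
Put $R'=(\theta-1)R$, and let $G$ be the Green function of $B(z,R')\subset U$ with pole $z$. Take $\chi:\Z^2\to[0,1]$ equal to $1$ on $B(z,R'/4)$ and to $0$ outside $B(z,R'/2)$, with increments $O(1/R)$. Then $v(z)-\bar v=\En(\chi(v-\bar v),G)$. By the product rule and (b),
$$|v(z)-\bar v|\le\En(G)^{1/2}\En_U(v)^{1/2}+CR^{-2}\sum_U|v-\bar v|.$$
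The last term is at most $C\En_U(v)^{1/2}$ by (d). This proves (\ref{res}).

If $v(z)=0$, then (\ref{res}) and (d) give $\sum_Uv^2\le(2/\pi+o(1))|U|(\log R)\En_U(v)$. This bounds from below the principal eigenvalue of the watched chain killed at $z$. Hence
$$\mathbf Q[z\notin X[0,\sigma]]\le\exp\Big\{-\frac{h}{(2/\pi+o(1))\log R}\Big\}=R^{-2-2\e+o(1)}.$$
Summing over $z$ shows that $\mathbf Q[D_R\subset X[0,\sigma]]\to1$.

\vskip1mm
{\it Part 2: duration.} Since $X_0$ and $X_\sigma$ have the same law under $\mathbf Q$, the expected occupation measure up to time $\sigma$ is invariant. It gives mass $h|U|$ to $U$, and so
\begin{equation}\label{occ}
E_{\mathbf Q}\int_0^\sigma{\bf 1}(X_s=y)\,ds=hf(y)^2.
\end{equation}
In case (i), Markov's inequality gives $\mathbf Q[\sigma\le n']\to1$.

In case (ii), each set $\{f^2>b\}$ with $0<b<1$ is of the form $D_s$ with $\theta R\le s\le C_1R$. By (d),
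$$\sum_{D_s}(v-\bar v)^2\le CR^2\En_{D_s}(v),$$
where $\bar v$ may still be taken to be the mean on $U$ because $|D_s|\le C|U|$. Integrate over $b$ and use $f(y)^2\wedge f(z)^2\le f(y)f(z)$. This shows that the tilted chain has spectral gap at least $c/R^2$. Its initial law has bounded density with respect to the stationary law, and $n'/R^2\to\infty$. By Chebyshev's inequality, the time spent in $U$ up to time $n'$ is $(1+o(1))n'|U|/\|f\|^2$ in probability. This exceeds $h|U|$, so again $\mathbf Q[\sigma\le n']\to1$.

\vskip1mm
{\it Part 3: change of measure.} On paths stopped at $\sigma$ and staying in $\{f>0\}$,
$$\frac{d\mathbf Q}{d\mathbf P}=\frac{f(X_\sigma)}{f(X_0)}\exp\int_0^\sigma\frac{(1-\Pi)f}f(X_s)\,ds,$$
and the first factor is $1$. By (\ref{occ}) the relative entropy equals $h\En(f)$. The entropy inequality gives
$$\mathbf P[\Gamma]\ge\exp\{-(h\En(f)+\log2)/\mathbf Q[\Gamma]\}.$$
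The same bound holds for some deterministic starting point $y_0\in U$. We have $n\ge cR^2\log^2R$, so the probability of more than $n-R^2$ jumps before time $n'$ is at most $e^{-cn}$. This is negligible compared with $\mathbf P[\Gamma]\ge e^{-C\log^2R}$. Finally, by (a), the walk from $y$ reaches $y_0$ within $R^2$ steps with probability at least $c/\log R$.
\end{proof}

We also need the confinement bound
\begin{equation}\label{stay}
P[\Ra_t\subset B(0,R)]\ge\frac c{\log R}\exp\Big\{-(1+\e)\frac{j_0^2t}{4R^2}\Big\},
\end{equation}
valid for fixed small $\e>0$, large $R$ and all $t$. To see it, put $R'=(1-\e/4)R$. Smooth test functions show that the top eigenvalue of $\Pi$ restricted to $B(0,R')$ is at least $1-(1+o(1))j_0^2/(4R'^2)$. Started from a maximum point of the positive eigenfunction, the walk stays in $B(0,R')$ for $t$ steps with probability at least the $t$-th power of this eigenvalue. By (a), reaching that point costs a factor $c/\log R$.

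\vskip2mm\noindent
{\it Proof of the lower bound.} By (\ref{rev}), for every $R$,
$$P[V_k>t]\ge P[\Ra_t\subset B(0,R)]\;P[B(0,R)\subset\Ra_k].$$
We call minus the logarithms of these two factors the confinement cost and the covering cost. Single factors $c/\log R$ can be ignored, since $I\ge c\log k$.

\vskip1mm
{\it The case $x\to0$.} Put $b=\log(1/x)$, so that $I\sim2L^2/b$, and define
$$R^2=\frac{tb^2}{\log^2t},\qquad M^2=\frac k{b\log^2t}.$$
Then $\log R\sim L$ and $\log(M/R)\sim b$. By (\ref{stay}) the confinement cost is $o(I)$. Apply Lemma \ref{lemcover} with
$$f(z)=1\wedge\frac{\log^+(M/|z|)}{\log(M/2R)}.$$
Here $\En(f)\sim\pi/(2b)$ and $h\|f\|^2=O(k/b)$, so (i) holds with $n=k$. The covering cost is at most $(1+\e+o(1))2L^2/b$.

\vskip1mm
{\it The case $x\to x_0\in(0,\infty)$.} Let $u$ be the function of Lemma \ref{lemPhi} for $x_0$, and put $\rho=K_1(x_0)/K_0(x_0)$. Dilating $u$ slightly and cutting it off, we obtain a compactly supported, radially decreasing Lipschitz function $F$, equal to $1$ near the closed unit disc, with
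$$\int F^2<(1+\e)\pi\rho^2,\qquad\int|\nabla F|^2<\pi(\Phi(x_0)-x_0^2\rho^2+\e).$$
Take $R^2=k/(4(1+\e)^3\rho^2L^2)$ and $f(z)=F(z/R)$. Then $\log R\sim L$, $\|f\|^2\sim R^2\int F^2$ and $\En(f)\to\frac14\int|\nabla F|^2$. Condition (ii) holds with $n=k$ for large $k$. The covering cost is at most $(\Phi(x_0)-x_0^2\rho^2+C\e)L^2$, and the confinement cost is at most $(x_0^2\rho^2+C\e)L^2$.

\vskip1mm
{\it The case $x\to\infty$.} Take $R^2=(1-\e)k/(4L^2)$, so that the confinement cost is at most $(1+C\e)x^2L^2$. Put $r^2=R^2(\log x)/x^2$. Then $r=o(R)$ and $\log r\sim L$.

The squares of a grid of mesh $2r$ that meet $B(0,R)$ number $(1+o(1))\pi R^2/(4r^2)$. They can be listed so that consecutive squares are at distance $O(r)$, because the cube of a finite connected graph has a Hamiltonian path. We cover them in this order. For each square apply Lemma \ref{lemcover}(ii) with $\e/10$ in place of $\e$ and with $f(z)=F(z/r)$. Here $F$ is a fixed compactly supported, radially decreasing Lipschitz function, equal to $1$ near $[-1,1]^2$, with $\int F^2<4(1+\e/10)$. When a square has just been covered the walk is in that square, so the strong Markov property allows us to proceed to the next one.

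The total number of steps is at most $(1+\e/10)^3(1+o(1))4L^2R^2\le k$. The total covering cost is $O(L^2R^2/r^2)=o(x^2L^2)$.

\vskip1mm
In each case, letting $\e\downarrow0$ gives $P[V_k>t]\ge e^{-(1+o(1))I}$. \qed

\section{Preliminary results on the range}

By an $r$-box we mean a translate of $\{0,\dots,r-1\}^2$ by a point of $r\Z^2$. For $v\in\ell^2(\Z^2)$, let $\tilde v$ be its extension to $\R^2$ that is bilinear on each unit square, and let $\hat v$ be its extension that is constant on each $y+[0,1)^2$. Jensen's inequality on each unit square gives
\begin{equation}\label{interp}
\int|\nabla\tilde v|^2\le4\En(v),\qquad\int\tilde v^2\le\|v\|^2,\qquad\int(\tilde v-\hat v)^2\le C\En(v).
\end{equation}

\begin{Lem}\label{lemconf}
Fix $\e,b>0$. If $m$ is large and $bm\log^2m\le t\le m^{1/b}$, then
$$P[|\Ra_t|\le m]\le\exp\Big\{-(1-\e)\frac{\pi j_0^2t}{4m}\Big\}.$$
\end{Lem}

\begin{proof}
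Fix a small $\beta>0$, and put $\ell=\kappa\sqrt m$, where $\kappa=\kappa(\beta)>0$ is chosen below. Call an $\ell$-box full at time $i$ if at least $(1-\beta)\ell^2$ of its sites lie in $\Ra_i$. Let $F$ be the union of the boxes that are full at time $t$.

We first show that the walk spends little time outside $F$. Put $\sigma_1=0$, and let $\sigma_{i+1}$ be the first time, not earlier than $\sigma_i+\ell^2$, at which the walk is in a box that is not yet full. By (a), the conditional mean of the number of new sites found during $[\sigma_i,\sigma_i+\ell^2]$ is at least $c\beta\ell^2/\log\ell$. By (c) and the Paley--Zygmund inequality, this number is at least $c_\beta\ell^2/\log\ell$ with conditional probability at least $c_\beta$. Call such an interval successful.

If $S_i\notin F$ for more than $\beta^4t$ indices $i\le t$, then at least $n=\lfloor\beta^4t/\ell^2\rfloor-1$ of these intervals are completed by time $t$. If $c_\beta n/2$ of them are successful, then $|\Ra_t|\ge ct/\log m>m$. Comparison with a binomial variable therefore gives
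\begin{equation}\label{outside}
P\big[|\Ra_t|\le m,\ \#\{i\le t:S_i\notin F\}>\beta^4t\big]\le e^{-c_\beta n/8}\le e^{-5t/m},
\end{equation}
provided that $\kappa$ is small enough. Note that $\pi j_0^2/4<5$.

On $\{|\Ra_t|\le m\}$ we have $|F|\le m/(1-\beta)$. So $F$ consists of a bounded number of boxes and has at most $t^C=e^{o(t/m)}$ possible values. Fix one of them, and put $W=\beta^{-3}m^{-1}{\bf 1}_{F^c}$ and $T=e^{-W/2}\Pi e^{-W/2}$. Then
\begin{equation}\label{FK}
P\big[\#\{i\le t:S_i\notin F\}\le\beta^4t\big]\le e^{\beta t/m}E\,e^{-\sum_{i\le t}W(S_i)}\le e^{\beta t/m}(2t+1)\|T\|^t.
\end{equation}
Since $T$ is symmetric with non-negative entries,
$$\|T\|\le\sup_v\frac{1-\En(v)}{1+\langle v,Wv\rangle}\le1-\frac{\Lambda}{1+\beta^{-3}/m},\qquad\Lambda=\inf_v\{\En(v)+\langle v,Wv\rangle\},$$
where $v$ ranges over non-negative functions with $\|v\|=1$.

Consider such a $v$ with $\En(v)+\langle v,Wv\rangle\le5/m$. Then $\sum_{F^c}v^2\le5\beta^3$. By (\ref{interp}) and Chebyshev's inequality, the function $w=(\tilde v-\beta/\sqrt m)^+$ vanishes outside a set of area $(1+C\beta)m$. By (\ref{interp}) and the triangle inequality on $F+[0,1)^2$, we have $\int w^2\ge1-C\beta$. Here $C$ is absolute. The Faber--Krahn inequality gives
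$$4\En(v)\ge\int|\nabla w|^2\ge(1-C\beta)\pi j_0^2/m.$$
Hence $\Lambda\ge(1-C\beta)\pi j_0^2/(4m)$. For small $\beta$, the lemma follows from (\ref{outside}) and (\ref{FK}).
\end{proof}

\begin{Lem}\label{lemreg}
There is a constant $C_0$ such that, for large $r$, all $m\ge r^2$ and all $t$,
$$P\big[|\Ra_t|=m,\ \Ra_t\mbox{ meets more than }C_0m(\log r)/r^2\mbox{ of the $r$-boxes}\big]\le e^{-m/r^2}.$$
\end{Lem}

\begin{proof}
Put $\sigma_1=0$, and let $\sigma_{i+1}$ be the first time at which the walk is at distance at least $2r$ from all of $S_{\sigma_1},\dots,S_{\sigma_i}$. The balls $B(S_{\sigma_i},r)$ are disjoint. Consider the event that, after time $\sigma_i$, the walk visits $cr^2/\log r$ sites before it leaves $B(S_{\sigma_i},r)$. These events are independent. Each has probability at least $c$, by (c) and because the walk stays in the ball for $r^2$ steps with probability bounded below.

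A ball of radius $2r$ meets at most $25$ boxes. So on the event of the lemma, at least $n=\lfloor C_0m(\log r)/(25r^2)\rfloor-1$ of these trials are completed by time $t$, and at most $m(\log r)/(cr^2)$ of them succeed. For large $C_0$ the latter number is less than $cn/2$, and the probability is at most $e^{-cn/8}\le e^{-m/r^2}$.
\end{proof}

We call a finite set $A$ {\it $r$-regular} if it meets at most $C_0|A|(\log r)/r^2$ of the $r$-boxes.

\section{Covering probabilities for the killed walk}

The upper bound in Theorem \ref{thm1} rests on the following estimate. We prove it in Subsection 4.1 and apply it in Subsection 4.2.

\begin{Prop}\label{prop}
Fix $\e>0$ and $C_1$. Suppose that $r$ is large and
\begin{equation}\label{hyp}
m\ge r^2\log^3r,\qquad r^{-C_1}\le\la\le r^{-2}(\log r)^{-3}.
\end{equation}
Then, for every $r$-regular set $A$ with $|A|=m$ and every $k$,
$$P[A\subset\Ra_k]\le\exp\Big\{\la k-(1-\e)\,\Phi\big(2\sqrt{\la m/\pi}\,\big)\log^2r\Big\}.$$
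\end{Prop}

\subsection{Comparison with the massive free field}

Let $\varphi$ be the centred Gaussian field on $\Z^2$ with covariance $G_\la=(1-\Pi+\la)^{-1}$.

\begin{Lem}\label{lemiso}
For every finite $A$, every $\la>0$ and every $k$,
$$P[A\subset\Ra_k]\le e^{\la k}E\big[\,|1+\varphi(0)|\,;\ 1+\varphi\mbox{ has constant sign on }A\big].$$
\end{Lem}

\begin{proof}
Kill the continuous time walk at rate $\la$. Independently of its path, it makes at least $k$ jumps with probability $(1+\la)^{-k}\ge e^{-\la k}$. It therefore suffices to bound the probability that the killed walk covers $A$ by the expectation on the right.

As in \cite[Section 2]{Lu}, the killed walk is the trace on $\Z^2$ of Brownian motion on the associated metric graph. This is a symmetric diffusion with a continuous Green function extending $G_\la$. The centred Gaussian field with that covariance is a continuous extension of $\varphi$, for which we use the same letter. The total local time $\mathcal L$ of the diffusion is continuous. It is positive at every visited vertex and along every edge that has been crossed.

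Eisenbaum's isomorphism theorem (\cite{Ei}, \cite[Section 8.1]{MR}) states that, for the diffusion started at $0$ and independent of $\varphi$, and for bounded measurable $\Psi$,
$$E\,\Psi\big(\mathcal L+\tfrac12(1+\varphi)^2\big)=E\big[(1+\varphi(0))\,\Psi\big(\tfrac12(1+\varphi)^2\big)\big].$$
Let $\Psi(g)$ be the indicator that $A$ lies in one connected component of $\{g>0\}$. The left side is at least the probability that $A$ is covered. On the right side, $\Psi=1$ implies by continuity that $1+\varphi$ has constant sign on $A$.
\end{proof}

We use the Gaussian isoperimetric inequality in two standard forms \cite{Le}. First, suppose that $Z$ is the maximum of finitely many centred jointly Gaussian variables with variances at most $s^2$. Then $Z-EZ$ is sub-Gaussian with variance parameter $s^2$. Second, if a set has standard Gaussian measure at least $1/2$, then the points at distance at least $d$ from it have measure at most $e^{-d^2/2}$.

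Let $\eta$ be the stationary centred Gaussian field with covariance $G_{1/r^2}$. The walk killed at rate $r^{-2}$ travels a distance $s$ with probability at most $Ce^{-cs/r}$, so
\begin{equation}\label{decay}
0\le G_{1/r^2}(y,z)\le C(\log r)\,e^{-c|y-z|/r}.
\end{equation}
Put $H=\sqrt{8/\pi}\,\log r$.

\begin{Lem}\label{lemmax}
As $r\to\infty$, we have $E\max_B\eta\ge(1-o(1))H$, uniformly over subsets $B$ of an $r$-box with $|B|\ge r^2/\log^2r$.
\end{Lem}

\begin{proof}
Let $Q$ be the $r$-box, and let $U\subset Q$ be a square of side $r/\log r$. Write $\Pi_U$ for the restriction of $\Pi$ to $U$. By \cite{BDG}, the expected maximum of the centred Gaussian field with covariance $(1-\Pi_U)^{-1}$ is asymptotic to $\sqrt{8/\pi}$ times the logarithm of the side of $U$, hence to $H$. Since $1-\Pi_U\ge c(\log r)^2/r^2$, we have, as quadratic forms on $U$,
$$(1-\Pi_U)^{-1}\le(1+o(1))(1-\Pi_U+r^{-2})^{-1}\le(1+o(1))\,G_{1/r^2}.$$
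Adding an independent centred field cannot decrease an expected maximum. Hence $E\max_Q\eta\ge(1-o(1))H$.

A translate of $B$ by a uniform lattice point of $[-r,r]^2$ contains a given site of $Q$ with probability at least $1/(9\log^2r)$. So $Q$ can be covered by $O(\log^3r)$ translates of $B$. By stationarity, (\ref{decay}) and Gaussian concentration,
$$E\max_Q\eta\le E\max_B\eta+C\sqrt{\log r\,\log\log r}.\qedhere$$
\end{proof}

\noindent{\it Proof of Proposition \ref{prop}.}
Put $\xi=2\sqrt{\la m/\pi}$ and $J=\Phi(\xi)\log^2r$. By (\ref{hyp}) and the behaviour of $\Phi$ at $0$ and $\infty$,
\begin{equation}\label{J}
c\log r\le J\le C(1+\la m)\log^2r=o(m/r^2).
\end{equation}
We shall prove that, for every small $\e>0$ and large $r$,
\begin{equation}\label{wall}
P[\varphi>-1\mbox{ on }A]\le2e^{-(1-C\e)J},
\end{equation}
with an absolute constant $C$. By symmetry the same bound holds for $P[\varphi<-1\mbox{ on }A]$. Also $E\varphi(0)^2=O(\log r)$. The proposition then follows from Lemma \ref{lemiso}, H\"older's inequality and the first bound in (\ref{J}), after renaming $\e$.

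Since $\la\le r^{-2}$, we can write $\varphi=\eta+\psi$, where $\psi$ is an independent centred Gaussian field with covariance $G_\la-G_{1/r^2}$. Put
$$B=\{y\in A:\psi(y)<(1-\e)H\}.$$

{\it Part 1: $|B|\ge\e m$.} Condition on $\psi$. Since $A$ is $r$-regular, the $r$-boxes that contain fewer than $r^2/\log^2r$ points of $B$ contain together at most $C_0m/\log r$ such points. Let $Q_1,\dots,Q_n$ be the other boxes. Then $n\ge\e m/(2r^2)$. Put
$$Z=\sum_{i=1}^n\max_{B\cap Q_i}(-\eta).$$
If $\varphi>-1$ on $A$, then $Z\le n((1-\e)H+1)$. By Lemma \ref{lemmax}, $EZ\ge n(1-\e/2)H$. The variable $Z$ is the maximum of the sums $-\sum_i\eta(y_i)$ with $y_i\in B\cap Q_i$, and by (\ref{decay}) each of these has variance at most $Cn\log r$. Gaussian concentration and (\ref{J}) give
$$P[\varphi>-1\mbox{ on }A,\ |B|\ge\e m]\le\exp\{-c\e^3m(\log r)/r^2\}\le e^{-J}.$$

{\it Part 2: $|B|<\e m$.} Write $\psi|_A=M\zeta$, where $M$ is a matrix and $\zeta$ is a standard Gaussian vector. Let $\mathcal T$ be the set of $\zeta$ for which $M\zeta\le\e H$ at all but $\e m$ sites of $A$. Since $E\psi(y)^2=O(\log r)=o(H^2)$, this set has measure at least $1/2$.

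Let $\zeta$ be such that $|B|<\e m$, and let $\zeta'\in\mathcal T$. Then $g=M(\zeta-\zeta')$ is at least $(1-2\e)H$ at $(1-2\e)m$ or more sites. Let $G_A$ be the restriction of $G_\la$ to $A\times A$. The minimum of $\En(v)+\la\|v\|^2$ over extensions $v$ of $g$ to $\Z^2$ equals $\langle g,G_A^{-1}g\rangle$. Since $MM^{\top}\le G_A$, this minimum is at most $|\zeta-\zeta'|^2$. Therefore
$$|\zeta-\zeta'|^2\ge(1-2\e)^2H^2\inf\big\{\En(v)+\la\|v\|^2:\ v\ge0,\ \#\{v\ge1\}\ge(1-2\e)m\big\}.$$

We claim that the infimum is at least $(1-C\e)(\pi/4)\Phi(\xi)$. It suffices to consider $v$ with $\En(v)\le\Phi(\xi)$, and $\Phi(\xi)=o(m)$ by (\ref{J}). By (\ref{interp}), $\tilde v\ge1-\e$ on a set of area at least $(1-3\e)m$. Write this area as $\pi R^2$. Symmetric decreasing rearrangement, scaling and Lemma \ref{lemPhi} give
$$\En(v)+\la\|v\|^2\ge\frac14\int(|\nabla\tilde v|^2+4\la\tilde v^2)\ge(1-\e)^2\frac\pi4\Phi(2\sqrt\la R)\ge(1-\e)^2(1-3\e)\frac\pi4\Phi(\xi),$$
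as claimed.

Since $\pi H^2/8=\log^2r$, we obtain $\frac12|\zeta-\zeta'|^2\ge(1-C\e)J$. Gaussian isoperimetry now gives $P[|B|<\e m]\le e^{-(1-C\e)J}$. Together with Part 1 this proves (\ref{wall}). \qed

\subsection{Proof of the upper bound in Theorem \ref{thm1}}

We use the notation (\ref{par}). Fix a small $\e>0$ and put $r=r_*^{1-\e}$. In each case below we choose $m_0$ so that
\begin{equation}\label{m0}
P[|\Ra_t|\le m_0]\le e^{-I},\qquad m_0/r^2\ge k^c(1+x^2).
\end{equation}
Since $I\le C(1+x^2)\log^2k$, Lemma \ref{lemreg} then shows that, outside an event of probability $2e^{-I}$, the set $\Ra_t$ is $r$-regular and has size $m>m_0$. We condition on $\Ra_t$ and apply Proposition \ref{prop} to the independent walk in (\ref{rev}), with $\la$ depending on $m$. Our choices will satisfy $k^{-2}\le\la\le x^2/m_0$, so (\ref{hyp}) follows from (\ref{m0}).

\vskip1mm
{\it The case $\lim x>0$.} Here $I\asymp x^2\log^2k$. Take $m_0=t/I\asymp k/\log^2k$. The first part of (\ref{m0}) follows from Lemma \ref{lemconf}, and the second from $k/r_*^2\ge1\vee(t/k)$. Given $m>m_0$, choose
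$$\la=(1-\e)\frac{\pi x^2}{4m},\qquad\mbox{so that}\qquad\la k=(1-\e)\frac{\pi j_0^2t}{4m},\quad 2\sqrt{\la m/\pi}=\sqrt{1-\e}\;x.$$
By Proposition \ref{prop} and Lemma \ref{lemPhi},
$$P[\Ra_t\subset\Ra'_k,\ |\Ra_t|=m,\ \Ra_t\mbox{ is $r$-regular}]\le P[|\Ra_t|=m]\,e^{\la k}\,e^{-(1-\e)^4I}.$$
If $m\le m_0/\e$, then $P[|\Ra_t|=m]e^{\la k}\le1$ by Lemma \ref{lemconf}. If $m>m_0/\e$, then $\la k\le5\e I$. There are at most $t+1=e^{o(I)}$ values of $m$. Hence $P[V_k>t]\le e^{-(1-C\e)I}$.

\vskip1mm
{\it The case $x\to0$.} Put $b=\log(1/x)$, so that $I\asymp(\log t)^2/b$. Take $m_0=t/\log^2t$. Again (\ref{m0}) holds, by Lemma \ref{lemconf} and because $r^2=t^{1-\e}$. Given $m>m_0$, choose $\la=\pi x^2/(4mb^2)$. Then
$$\la k\le5(\log t)^2/b^2=o(I),\qquad\Phi\big(2\sqrt{\la m/\pi}\,\big)=\Phi(x/b)\sim\Phi(x).$$
So the conditional probability of $\Ra_t\subset\Ra'_k$ is at most $e^{-(1-C\e)I}$, uniformly over $r$-regular values of $\Ra_t$ of size greater than $m_0$.

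\vskip1mm
In both cases $C$ does not depend on $\e$. Letting $\e\downarrow0$ completes the proof of Theorem \ref{thm1}. \qed

\section{On the inter-visit times}

We now prove Theorem \ref{thm2}. Write $p(k,t)=P[V_k>t]$, which is non-decreasing in $k$ by (\ref{rev}). Put
$$s_N(t)=\frac1N\sum_{n=1}^NP[\tau_n>t],\qquad U_N(t)=\sum_{i\ge t}s_N(i)=\frac1N\sum_{n=1}^NE(\tau_n-t)^+.$$
For $T_n\le k<T_{n+1}$ we have $V_k=T_{n+1}-k$, so exactly $(\tau_n-t)^+$ of these $k$ satisfy $V_k>t$. Therefore
\begin{equation}\label{renew}
NU_N(t)=\sum_{k\ge0}P[V_k>t,\ |\Ra_k|\le N].
\end{equation}
Let $k_0=\lceil N\log^2N\rceil$. By (c), $P[|\Ra_{k_0}|\le N]\le1/e$ for large $N$. Independence of increments gives
\begin{equation}\label{sub}
P[|\Ra_k|\le N]\le e^{-\lfloor k/k_0\rfloor}.
\end{equation}
The condition $|\Ra_k|\le N$ is automatic for $k<N$. With $K=\lceil N\log^4N\rceil$, relations (\ref{renew}) and (\ref{sub}) give
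$$\tfrac12\,p(\lfloor N/2\rfloor,t)\le U_N(t)\le\frac{K+1}N\,p(K,t)+e^{-c\log^2N}.$$
By Theorem \ref{thm1}, whenever $t=N^{a+o(1)}$ with $0<a<1$,
\begin{equation}\label{U}
U_N(t)=N^{-a^2/(1-a)+o(1)}.
\end{equation}

Since $s_N$ is non-increasing, for $t<t'$ we have
$$\frac{U_N(t)-U_N(t')}{t'}\le s_N(t)\le\frac2t\,U_N(\lfloor t/2\rfloor).$$
Take $t=N^a$ and $t'=N^{a+\e}$ with $a+\e<1$. Then $U_N(t')=o(U_N(t))$ by (\ref{U}). Letting $\e\downarrow0$ gives
$$s_N(N^a)=N^{-a-a^2/(1-a)+o(1)}=N^{-a/(1-a)+o(1)},$$
which is the first formula of the theorem.

For the second formula, note that
$$\frac1N\sum_{n=1}^NE[\tau_n^q]\asymp\sum_{t\ge0}(t+1)^{q-1}s_N(t).$$
By the strong Markov property, $s_N(t)\le P[|\Ra_t|\le N]$. So the terms with $t>N^2$ contribute $o(1)$, by (\ref{sub}). The terms with $N^{1-\e}\le t\le N^2$ contribute at most $N^{2q-(1-\e)/\e+o(1)}$, which tends to $0$ for small $\e$. The terms with $t\le N^\e$ contribute $O(N^{q\e})$. Divide the remaining range by a fine finite grid of exponents $a$, and use monotonicity and the first formula. This shows that the sum is $N^{\gamma+o(1)}$, where
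$$\gamma=\sup_{0<a<1}\Big(qa-\frac a{1-a}\Big)=(\sqrt q-1)^2.$$
For $q>1$ the supremum is attained at $a=1-q^{-1/2}$. \qed

\end{document}
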